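# A short proof of the $n$ Subobjects Lemma

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the $n$ Subobjects Lemma of Simeu and Van der Linden. It rests on a Leibniz rule: intersecting with the kernel of an idempotent acts as a derivation on binary commutators. Nothing is used about higher Higgins commutators except their definition. The same argument shows that the lemma holds in a semi-abelian category exactly when the conditions (SH) and (NH) do. This hypothesis is strictly weaker than algebraic coherence.

## 1. Introduction

Brackets denote Higgins commutators. The following is the main theorem of [SV].

**Theorem A (the $n$ Subobjects Lemma).** *Let $K_1,\dots,K_n$, with $n\ge 3$, be normal subobjects of an object $X$ in an algebraically coherent semi-abelian category. Then*

$$[K_1,\dots,K_n]=\bigvee_{k=2}^{n}\,[K_2,\dots,K_{k-1},[K_1,K_k],K_{k+1},\dots,K_n]. \tag{$*$}$$

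**Previous results.** The case $n=3$ is due to Cigoli, Gray and Van der Linden [CGV1, Theorem 7.1]. Berger and Bourn [BeB] proved the special case $[X,X,X]=[[X,X],X]$ in algebraically distributive semi-abelian categories. The case $n=3$ continues to be applied under the hypothesis of algebraic coherence, for instance in [GGV].

The only proof of Theorem A known to me is the original one in [SV], which has four stages.

1. The theory of $n$-cubic extensions is used to show that coherent functors preserve Higgins commutators of every length.
2. The inequality $[K_1,\dots,K_n,X]\le[K_1,\dots,K_n]$ is deduced, using co-smash products in categories of points.
3. The $n$-fold co-smash product is identified with a cross-effect of the binary one.
4. A co-smash product is covered by a sum of $3^{n-1}$ terms, whose images are estimated case by case.

**What is new.** The proof below needs none of these stages and does not assume the case $n=3$. Let $N_i$ be the normal closure of the $i$-th summand of a finite coproduct. Algebraic coherence is used once, to show that $N_i\cap N_j=[N_i,N_j]$ for $i\ne j$. This identity implies that $N_i\cap(-)$ obeys a Leibniz rule. For $n=3$ the proof then reads

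$$
\begin{aligned}
N_1\cap N_2\cap N_3&=N_1\cap[N_2,N_3]\\
&=[N_1\cap N_2,N_3]\vee[N_2,N_1\cap N_3]\\
&=[[N_1,N_2],N_3]\vee[N_2,[N_1,N_3]],
\end{aligned}
$$

after which one takes images along $K_1+K_2+K_3\to X$. For larger $n$ one repeats the same step.

The argument also identifies the exact hypothesis for $(*)$: it holds for all $n$ if and only if $[K,L,X]\le[K,L]$ for all $K,L\lhd X$. This is Theorem B in Section 4.

**Credit for ingredients.** Lemma 1 uses coherence in the manner of [CGV1], where coherent functors are shown to preserve binary commutators. In the coherent case, Lemma 2 also follows from results in [CGV1, CGV2, HV]. Both lemmas are proved directly here. For groups, describing intersections of normal closures by iterated commutators is a familiar idea from the study of Brunnian braids and links [LW].

## 2. Notation and standard facts

We work in a semi-abelian category $\mathcal C$. A subobject is *normal* if it is a kernel. We write $gA$ for the direct image of a subobject $A$ along a morphism $g$.

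Let $P=A_1+\dots+A_n$, and regard the summands and partial sums as subobjects of $P$. Let $e_i\colon P\to P$ be zero on $A_i$ and the inclusion on every other summand. Put
$$N_i=\ker e_i .$$
The $e_i$ are commuting idempotents, so $e_iN_j\le N_j$. A morphism $h$ which kills $A_i$ satisfies $h=he_i$, and so kills $N_i$. Thus $N_i$ is the least normal subobject of $P$ containing $A_i$.

Suppose the $A_i$ are subobjects of $X$, and let $f\colon P\to X$ be induced by their inclusions. For $n\ge2$, their *Higgins commutator* is
$$[A_1,\dots,A_n]=f(N_1\cap\dots\cap N_n).$$
This is the definition in [HV, SV], since the intersection is the co-smash product $A_1\diamond\dots\diamond A_n$. It is clearly symmetric and monotone, and $[0,B]=0$. Moreover,

$$fN_i=A_i\quad\text{whenever }A_i\lhd X, \tag{1}$$

because the composite $P\to X\to X/A_i$ kills $A_i$, and hence $N_i$.

We use five facts, valid in every semi-abelian category. For the first three, see [BoB, JMT].

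**(S1)** Direct images preserve joins, and $g(g^{-1}B)=B$ if $B$ lies in the image of $g$.

**(S2)** Normal subobjects are closed under binary meets, binary joins, and direct images along regular epimorphisms.

**(S3)** If $e\colon P\to P$ is idempotent and $eU\le U\le P$, then $U=(U\cap\ker e)\vee eU$. This is protomodularity, applied to the split epimorphism $U\to eU$.

**(S4)** Let $e\colon P\to P$ be idempotent, and let $M\lhd P$ satisfy $eM=0$. If $T\le M\vee eP$, then $T\cap\ker e\le M$.

To see this, let $q\colon P\to P/M$ be the quotient. The equaliser of $q$ and $qe$ contains $M$ and $eP$, hence $T$. So $q$ kills $T\cap\ker e$.

**(S5)** For every morphism $g$, we have $g[A,B]=[gA,gB]$. In particular, a normal subobject containing $A$ or $B$ contains $[A,B]$.

This last fact is standard [HV, Proposition 2.21]. The Appendix derives it from the other four, so the proof of Theorem A depends on no outside result about commutators.

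Finally, $\mathcal C$ is *algebraically coherent* [CGV1] if the change-of-base functors of its fibration of points preserve jointly extremally epimorphic pairs. We need this only for the kernel functors $\mathrm{Pt}_R(\mathcal C)\to\mathcal C$. Here $\mathrm{Pt}_R(\mathcal C)$ is the category of split epimorphisms onto $R$ with a chosen section.

## 3. Proof of Theorem A

**Lemma 1.** *If $\mathcal C$ is algebraically coherent, then*

$$N_i\cap N_j=[N_i,N_j]\quad\text{in every finite coproduct, for all } i\neq j. \tag{I}$$

*Proof.* After reordering and grouping summands, we may assume that $P=A_1+A_2+R$ and $(i,j)=(1,2)$. Put $B_i=\ker(A_i+R\to R)\le P$ for $i=1,2$, and let $g\colon B_1+B_2\to P$ be induced by the inclusions.

In $\mathrm{Pt}_R(\mathcal C)$, the object $P$ is the coproduct of $A_1+R$ and $A_2+R$. By coherence, the image of $g$ is therefore $\ker(P\to R)$, which contains $N_1\cap N_2$.

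The idempotent $e_1$ is zero on $B_1$ and the inclusion on $B_2$. So $B_1\le N_1$ and $g^{-1}N_1=\ker(B_1+B_2\to B_2)$. The same holds with the indices exchanged. By (S1) and the definition of $[B_1,B_2]$,
$$N_1\cap N_2=g\bigl(g^{-1}N_1\cap g^{-1}N_2\bigr)=[B_1,B_2]\le[N_1,N_2].$$
The reverse inclusion holds by (S5). ∎

*For the rest of this section we assume only that $\mathcal C$ is semi-abelian and satisfies* (I).

**Lemma 2.** *Let $U,V\lhd X$. Then $[U,V]\lhd X$, and for all $A\le U$ and $B\le X$,*

$$[A,V\vee B]\le[U,V]\vee[A,B]. \tag{2}$$

*In particular (take $A=U$), the commutator of normal subobjects distributes over binary joins.*

*Proof.* Consider the split epimorphism $f\colon U+V+X\to X$. By (I), (S5) and (1),
$$f(N_1\cap N_2)=f[N_1,N_2]=[U,V].$$
So $[U,V]$ is normal by (S2).

Let $A'$, $V'$, $B'$ be the copies of $A$, $V$, $B$ in the first, second and third summand respectively. Put $W=[A',V'\vee B']$. By (S5), we have $W\le N_1$ and $e_2W=[A',B']\le W$. Hence (S3) gives
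$$W=(W\cap N_2)\vee e_2W\le(N_1\cap N_2)\vee[A',B'].$$
Applying $f$ yields (2). ∎

Let $e$ be an idempotent endomorphism of an object $P$. Call $U\le P$ *$e$-stable* if $eU\le U$, and write $dU=U\cap\ker e$. The $e$-stable normal subobjects are closed under $d$, joins and binary commutators, by (S1), (S2), (S5) and Lemma 2.

**Lemma 3 (Leibniz rule).** *For $e$-stable $U,V\lhd P$,*
$$d(U\vee V)=dU\vee dV,\qquad d[U,V]=[dU,V]\vee[U,dV].$$

*Proof.* Write either equation as $dT=M$, where $T$ is $U\vee V$ or $[U,V]$. In both cases $M$ is normal, $M\le T$ and $eM=0$. By (S4), it therefore suffices to show that $T\le M\vee eP$.

By (S3), we have $U=dU\vee eU$ and $V=dV\vee eV$. This settles the case $T=U\vee V$. For $T=[U,V]$, apply (2) twice, using $eV\le V$ the second time:
$$
\begin{aligned}
[U,V]&=[U,\,dV\vee eV]\le[U,dV]\vee[U,eV],\\
[U,eV]&=[eV,\,dU\vee eU]\le[V,dU]\vee[eV,eU].
\end{aligned}
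$$
Since $[eV,eU]=e[V,U]\le eP$, we are done. ∎

A *monomial* in $x_1,\dots,x_m$ is an iterated binary bracket in which each of these variables occurs exactly once. If $w$ is a finite join of such monomials and $U_1,\dots,U_m\lhd P$ are $e$-stable, then

$$d\,w(U_1,\dots,U_m)=\bigvee_{k=1}^m w(U_1,\dots,dU_k,\dots,U_m). \tag{3}$$

For a single variable this is trivial. For a monomial $[u,v]$ it follows by induction from $d[u,v]=[du,v]\vee[u,dv]$ and the distributivity in Lemma 2. It extends to joins of monomials because $d$ preserves joins.

**Proof of Theorem A.** Define formal expressions by $w_1(x_1)=x_1$ and

$$w_n(x_1,\dots,x_n)=\bigvee_{k=2}^n w_{n-1}(x_2,\dots,x_{k-1},[x_1,x_k],x_{k+1},\dots,x_n). \tag{4}$$

By induction, $w_n$ is a join of monomials in $x_1,\dots,x_n$. We drop the subscript from now on.

Let $n\ge2$ and $K_1,\dots,K_n\lhd X$. We claim that, in $P=K_1+\dots+K_n$,
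$$N_i\cap\dots\cap N_n=w(N_i,\dots,N_n)\qquad(1\le i\le n).$$
This is trivial for $i=n$. Suppose it holds for $i+1$, and take $e=e_i$. For $k>i$, the subobject $N_k$ is $e$-stable, and $dN_k=[N_i,N_k]$ by (I). So (3) and (4) give
$$
\begin{aligned}
N_i\cap\dots\cap N_n&=d\,w(N_{i+1},\dots,N_n)\\
&=\bigvee_{k>i}w(N_{i+1},\dots,[N_i,N_k],\dots,N_n)=w(N_i,\dots,N_n).
\end{aligned}
$$
This proves the claim.

Now take $i=1$ and apply $f\colon P\to X$. Direct images preserve joins and binary commutators, and $fN_k=K_k$ by (1). Hence

$$[K_1,\dots,K_n]=w(K_1,\dots,K_n) \tag{5}$$

for every family of $n\geq 2$ normal subobjects.

Finally, let $n\ge3$ and put $x_k=K_k$ in (4). Each $[K_1,K_k]$ is normal by Lemma 2. So (5) applies to the left-hand side and to every term on the right, and it turns (4) into $(*)$. ∎

## 4. The exact hypothesis, and consequences

Condition (NH) says that the Higgins commutator of two normal subobjects is normal. Condition (SH) says that two equivalence relations centralise each other as soon as their normalisations commute.

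**Theorem B.** *For a semi-abelian category, the following are equivalent.*

- (a) *Condition* (I) *holds.*
- (b) *Formula $(*)$ holds for all $n\ge3$ and all normal subobjects $K_1,\dots,K_n$ of any object.*
- (c) *The same holds for $n=3$.*
- (d) *$[K,L,X]\le[K,L]$ whenever $K,L\lhd X$.*
- (e) *Conditions* (SH) *and* (NH) *hold.*

*Proof.* The equivalence (d)⇔(e) is [CGV2, Proposition 6.1]. Section 3 proves (a)⇒(b), and (b)⇒(c) is trivial.

(c)⇒(d). By (S5), we have $[X,K]\le K$ and $[X,L]\le L$. Hence
$$[K,L,X]=[X,K,L]=[[X,K],L]\vee[K,[X,L]]\le[K,L].$$

(d)⇒(a). As in Lemma 1, we may take $P=A_1+A_2+A_3$ and $(i,j)=(1,2)$. The subobject $D=N_1\cap N_2$ is $e_3$-stable, so $D=(D\cap N_3)\vee e_3D$ by (S3). Computing the commutators of the summands in $P$ from the definition, we get
$$
\begin{aligned}
D\cap N_3&=[A_1,A_2,A_3]\le[N_1,N_2,P]\le[N_1,N_2],\\
e_3D&\le D\cap(A_1+A_2)=[A_1,A_2]\le[N_1,N_2].
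\end{aligned}
$$
Thus $D\le[N_1,N_2]$. The reverse inclusion holds by (S5). ∎

These conditions are strictly weaker than algebraic coherence. The semi-abelian variety of Heyting semilattices satisfies (SH) and (NH) but is not algebraically coherent [GGHVV].

The other commutator formulas of [SV] follow under the same weaker hypothesis. They include the inequality on which the original proof was built.

**Corollary.** *Assume the conditions of Theorem B, and let $K_1,\dots,K_n\lhd X$ with $n\ge2$. Then:*

1. *$[K_1,\dots,K_n]=\bigvee_{\sigma\in S_n}[\cdots[[K_{\sigma(1)},K_{\sigma(2)}],K_{\sigma(3)}],\dots,K_{\sigma(n)}]$, and the permutations with $\sigma(1)=1$ suffice.*
2. *$[X,\dots,X]=[\cdots[[X,X],X],\dots,X]$, with $n$ copies of $X$ on each side. So the two lower central series coincide.*
3. *$[K_1,\dots,K_n,X]\le[K_1,\dots,K_n]$.*

*Proof.* The first assertion is trivial for $n=2$. For $n\ge3$, move the normal subobject $[K_1,K_k]$ to the front of the corresponding term of $(*)$ and use induction on $n$. This gives the join over the permutations with $\sigma(1)=1$. By symmetry any index can play the role of $1$, so the join over all of $S_n$ has the same value.

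The second assertion is a special case of the first. For the third, apply $(*)$ to $[X,K_1,\dots,K_n]$ and use $[X,K_k]\le K_k$. ∎

## Appendix: proof of (S5)

Let $h\colon P=A+B\to P'=gA+gB$ be the regular epimorphism induced by $g$. Use primes for the data attached to $P'$. Since $gf=f'h$, it suffices to show that $M=h(N_1\cap N_2)$ equals $N_1'\cap N_2'$. From $he_i=e_i'h$ we get $M\le N_1'\cap N_2'$.

By (S2), both $M$ and $hN_1$ are normal. The latter contains the summand $gA$, so it contains $N_1'$. By (S3), we have $N_1=(N_1\cap N_2)\vee e_2N_1$. Hence $N_1'\le hN_1\le M\vee e_2'P'$, and (S4) gives $N_1'\cap N_2'\le M$.

The second sentence of (S5) follows by taking $g$ to be the quotient by the given normal subobject. ∎
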